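\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}

\begin{document}
\title[Polynomial bounds for vertex-stabilisers]{Sharp polynomial bounds for vertex-stabilisers in finite vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a connected graph of valency at most $d$ and let $G$ be a quasiprimitive or biquasiprimitive group of automorphisms of $\Gamma$. Praeger, Spiga and Verret bounded the order of a vertex-stabiliser $G_\alpha$ in terms of $d$ and of the order $g$ of a vertex-stabiliser in an associated simple group. Their bounds are doubly exponential in a power of $g$. We obtain bounds that are polynomial in $g$. For quasiprimitive groups we prove that $|G_\alpha|\leq d!\,g^{\lfloor (d-1)^2/4\rfloor}$, and that this exponent is best possible for every $d\geq3$. For biquasiprimitive groups we obtain the exponent $d(d-1)$, which is asymptotically best possible. We also answer a question of these authors: if $N$ is a vertex-transitive normal subgroup of $G$, then $|G_\alpha|\leq d!\,|N_\alpha|^{d-2}$, again with the best possible exponent.
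\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the order of a vertex-stabiliser for the pairs in the following family, introduced in~\cite{PSV}. All groups are finite, all graphs are finite and simple, and $d\geq2$.

\begin{definition}
We write $(\Gamma,G)\in\mathcal A(d)$ if $\Gamma$ is a connected graph of valency at most $d$ and $G\leq\Aut(\Gamma)$ is transitive on the vertex set $V\Gamma$.
\end{definition}

For a group $K$ of automorphisms, the \emph{normal quotient} $\Gamma_K$ has the $K$-orbits as vertices, two of them being adjacent when some edge of $\Gamma$ joins them. Repeatedly taking quotients by normal subgroups with at least three orbits leads to one of two situations. Either all non-trivial normal subgroups of $G$ are transitive, and $G$ is \emph{quasiprimitive}; or all have at most two orbits and some has exactly two, and $G$ is \emph{biquasiprimitive}. In both situations Praeger, Spiga and Verret~\cite[Theorems~4 and~5]{PSV} reduced the problem of bounding $|G_\alpha|$ to simple groups. We determine how much is really lost in this reduction. One more definition is needed.

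\begin{definition}\label{def:g}
Let $(\Gamma,G)\in\mathcal A(d)$, let $\alpha\in V\Gamma$ and let $N=T_1\times\cdots\times T_l$ be a minimal normal subgroup of $G$, with each $T_i$ isomorphic to the simple group $T$. Let $\pi_i:N\to T_i$ be the projections. We say that $N$ has \emph{proper projections} if $T$ is non-abelian and $\pi_i(N_\alpha)\neq T_i$ for all $i$. In this case $T\cong N/\ker\pi_1$ acts faithfully on $\Lambda=\Gamma_{\ker\pi_1}$, and we set
\[
g=\max_{\lambda\in V\Lambda}|T_\lambda|=\max_i|\pi_i(N_\alpha)|.
\]
\end{definition}

The graph $\Lambda$ is connected of valency at most $d$, and $T$ has as many orbits on $V\Lambda$ as $N$ has on $V\Gamma$. Our main results are the next three theorems.

\begin{theorem}\label{thm:qp}
Let $(\Gamma,G)\in\mathcal A(d)$ and let $N$ be a transitive minimal normal subgroup of $G$; for instance, any minimal normal subgroup if $G$ is quasiprimitive. Then either
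\begin{description}
\item[$(1)$] $N$ does not have proper projections and $|G_\alpha|\leq d!$, or
\item[$(2)$] $N$ has proper projections, $(\Lambda,T)\in\mathcal A(d)$ and
\[
g\leq|G_\alpha|\leq d!\,g^{\lfloor(d-1)^2/4\rfloor}.
\]
\end{description}
\end{theorem}

\begin{theorem}\label{thm:biqp}
Let $(\Gamma,G)\in\mathcal A(d)$ and let $N$ be a minimal normal subgroup of $G$ with two orbits; such an $N$ exists if $G$ is biquasiprimitive. Then either
\begin{description}
\item[$(1)$] $N$ does not have proper projections and $|G_\alpha|\leq(d!(d-1)!)^{2d-1}$, or
\item[$(2)$] $N$ has proper projections and
\[
g\leq|G_\alpha|\leq d!(d-1)!\,g^{d(d-1)}.
\]
\end{description}
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $d\geq3$ there are pairs as in Theorem~\ref{thm:qp}~$(2)$, with $G$ quasiprimitive and $g$ arbitrarily large, such that $|G_\alpha|\geq g^{\lfloor(d-1)^2/4\rfloor}$. There are also pairs as in Theorem~\ref{thm:biqp}~$(2)$, with $G$ biquasiprimitive and $g$ arbitrarily large, such that $|G_\alpha|\geq g^{(d-1)(d-2)}$.
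\end{theorem}

For quasiprimitive groups of almost simple or product action type, $(\Lambda,T)$ is the pair of~\cite[Theorem~4]{PSV}. The bounds in the two alternatives of that theorem are
\[
(d\cdot d!)!\qquad\textrm{and}\qquad\bigl(d\,g^{d^dg^{2d}}\bigr)!.
\]
The bounds in~\cite[Theorem~5]{PSV} are $(d^2((d(d-1))!)^2)!$ and one which is again doubly exponential in a power of the stabiliser orders $|\pi_i(N_\alpha)|$ (see also Remark~\ref{rm:distance}). We know of no later improvement of these bounds.

By Theorem~\ref{thm:sharp}, the exponent in Theorem~\ref{thm:qp}~$(2)$ cannot be lowered for any $d\geq3$, even if $d!$ is replaced by an arbitrary function of $d$. The bound in Theorem~\ref{thm:qp}~$(1)$ is attained for odd $d$ by $2^{d-1}\rtimes\Sym(d)$ acting on the folded $d$-cube. For biquasiprimitive groups we do not determine the best exponent exactly; it lies between $(d-1)(d-2)$ and $d(d-1)$.

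\subsection{Normal subgroups with few orbits}
Suppose that $N\trianglelefteq G$ has $t$ orbits and that its vertex-stabilisers have order at most $m$. By~\cite[Theorem~10]{PSV} we have $|G_\alpha|\leq d^{t-1}(dt^2m)!$, and~\cite[Remark~11]{PSV} asks whether this can be significantly improved. It can.

\begin{theorem}\label{thm:normal}
Let $\Gamma$ be a connected graph whose vertices have valency at most $d$, and let $N\trianglelefteq G\leq\Aut(\Gamma)$. Suppose that $N$ has $t$ orbits on $V\Gamma$ and that $|N_v|\leq m$ for all $v\in V\Gamma$. Then, for every vertex $\alpha$,
\[
|G_\alpha|\leq d!\,((d-1)!)^{t-1}\,m^{t(d-2)+2}.
\]
If $t=1$, then $|G_\alpha|\leq d!\,m^{d-2}$, and the exponent $d-2$ is best possible for every $d\geq3$.
\end{theorem}

\subsection{The Weiss and Praeger conjectures}
A pair $(\Gamma,G)$ is \emph{locally primitive}, or \emph{locally quasiprimitive}, if the group induced by $G_\alpha$ on the neighbourhood $\Gamma(\alpha)$ has the corresponding property. Weiss~\cite{Weiss} conjectured that $|G_\alpha|$ is bounded in terms of $d$ for locally primitive pairs, and Praeger conjectured the same for locally quasiprimitive pairs. Reductions towards simple groups began with Conder, Li and Praeger~\cite{CLP} and were continued in~\cite{PSV}. Praeger, Pyber, Spiga and Szab\'o~\cite{PPSS} then proved the Weiss conjecture for groups with composition factors of bounded rank. For progress by local methods, see~\cite{Spiga}.

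To our knowledge both conjectures remain open, and we do not settle them. In their setting, however, our exponents become much smaller.

\begin{corollary}\label{cor:local}
If $(\Gamma,G)$ is locally quasiprimitive, then the exponents in Theorems~\ref{thm:qp}~$(2)$ and~\ref{thm:biqp}~$(2)$ may be replaced by $2(\log_2d)^2$ and $4(\log_2d)^2$, respectively.
\end{corollary}

Every locally quasiprimitive pair has a locally quasiprimitive normal quotient with an isomorphic vertex-stabiliser and a quasiprimitive or biquasiprimitive group (see~\cite{Praeger} and~\cite[Proposition~7]{PSV}). So these bounds apply to every pair occurring in the two conjectures.

\subsection{Structure of the paper}
Section~\ref{sec:test} proves the inequalities of Theorem~\ref{thm:normal}. As in~\cite{PSV}, we let a vertex-stabiliser act by conjugation on elements of $N$ that move a vertex a short distance, but we use as few of them as possible.

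The main departure from~\cite{PSV} is in Section~\ref{sec:aux}. We do not bound the number $l$ of simple factors. We show instead that, when $N$ is transitive, $N_\alpha$ already acts faithfully on at most $d/2$ of them. This gives the exponent $\lfloor d^2/4\rfloor$, and the exact exponent comes from an analysis of the extremal case in Section~\ref{sec:qp}. Section~\ref{sec:biqp} proves Theorem~\ref{thm:biqp} and Corollary~\ref{cor:local}, and Section~\ref{sec:examples} proves the statements on sharpness. The classification of finite simple groups is not used.

\section{Test sets}\label{sec:test}

We write $[n,h]=n^{-1}h^{-1}nh$. We begin with a standard fact.

\begin{lemma}\label{lem:prime}
Let $\Gamma$ be connected and $L\leq\Aut(\Gamma)$. If a prime $p$ divides $|L_v|$ for some vertex $v$, then for some vertex $w$ an element of $L_w$ has a cycle of length $p$ on $\Gamma(w)$.
\end{lemma}

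\begin{proof}
An element of order $p$ in $L_v$ fixes some vertices and moves others, so it fixes one end of some edge and moves the other.
\end{proof}

\begin{notation}\label{not:1}
Let $\Gamma$ be a connected graph whose vertices have valency at most $d$, let $\alpha\in V\Gamma$, and let $N\leq\Aut(\Gamma)$ have $t$ orbits. Choose a set $X\ni\alpha$ of orbit representatives inducing a connected subgraph. (Such a set can be grown one vertex at a time, as $\Gamma_N$ is connected.) Let $B$ consist of the vertices in $X$ and their neighbours. Let $Q$ be a subgroup of $\Aut(\Gamma)$ that normalises $N$ and fixes $B$ pointwise.

An element $n\in N$ is \emph{short} if $B\cap B^n\neq\emptyset$. A \emph{test set} is a set $S$ of short elements with $C_Q(S)=1$.

A \emph{local orbit} is an orbit $O$ of $N_x$ on $\Gamma(x)$, for a specified $x\in X$. Local orbits correspond to the orbits of $N$ on arcs, and so reversing arcs defines a pairing on them. Put $\sigma=\sum_O\lfloor|O|/2\rfloor$, the sum being over all local orbits.
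\end{notation}

When $N\trianglelefteq G\leq\Aut(\Gamma)$, we take $Q$ to be the pointwise stabiliser of $B$ in $G$. List $X$ starting at $\alpha$, so that each later vertex has an earlier neighbour, and fix the neighbourhoods in turn. This gives
\begin{equation}\label{eq:GQ}
|G_\alpha|\leq d!\,((d-1)!)^{t-1}|Q|.
\end{equation}

\begin{lemma}\label{lem:test}
Let $S$ be a set of short elements and $U=\langle S\rangle$.
\begin{description}
\item[$(a)$] If $\emptyset\neq Y\subseteq B$ and $\Gamma(y)\subseteq Y^U$ for all $y\in Y$, then $S$ is a test set.
\item[$(b)$] If $n\in N$ maps $\gamma\in B$ to $\delta\in B$, then $[n,h]\in N_\delta$ for all $h\in Q$.
\item[$(c)$] If $S$ is a test set and $|N_v|\leq m$ for all $v$, then $|Q|\leq m^{|S|}$.
\end{description}
\end{lemma}

\begin{proof}
In~$(a)$ the set $Y^U$ is closed under adjacency, so it is $V\Gamma$, and $C_Q(S)$ fixes it pointwise. Part~$(b)$ holds because $h$ fixes $\gamma$ and $\delta$ and normalises $N$. By~$(b)$, each element of $S$ has at most $m$ conjugates under $Q$, and~$(c)$ follows.
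\end{proof}

\begin{lemma}\label{lem:pair}
Suppose that all vertex-stabilisers in $N$ have the same order.
\begin{description}
\item[$(a)$] If $\mathcal O$ is a set of local orbits closed under pairing, then there is a set $S$ of at most $\sum_{O\in\mathcal O}\lceil|O|/2\rceil$ short elements with $O\subseteq X^{\langle S\rangle}$ for all $O\in\mathcal O$.
\item[$(b)$] There is a test set of size at most $t(d-1)+1-\sigma$.
\end{description}
\end{lemma}

\begin{proof}
Paired local orbits have equal length. So we can match the arcs $(x,y)$ belonging to the members of $\mathcal O$, each with an arc of the paired orbit, where one arc is matched with itself in each self-paired orbit of odd length. If $(x,y)$ and $(x',y')$ are matched, choose $n\in N$ with $(y',x')^n=(x,y)$. Then $n$ is short and $y,y'\in X^{\langle n\rangle}$. This proves~$(a)$.

Now let $\mathcal O$ consist of all local orbits. We get at most $td-\sigma$ elements, forming a test set by Lemma~\ref{lem:test}~$(a)$. For each of the $t-1$ edges $\{x,x'\}$ of a spanning tree of $X$, we may match $(x,x')$ with $(x',x)$ and take $n=1$. Omitting these elements gives~$(b)$.
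\end{proof}

For transitive $N$ there is a second construction.

\begin{lemma}\label{lem:two}
Suppose that $t=1$, and let $O_1,\ldots,O_r$ be the local orbits.
\begin{description}
\item[$(a)$] Suppose that $\gcd(|O_1|,\ldots,|O_r|)=1$ and that some subgroup $A$ of $N_\alpha$ generated by $e$ elements is transitive on each $O_j$. Then there is a test set of size at most $r-1+e$.
\item[$(b)$] Suppose that $r\geq2$, $|O_1|=2$ and $|O_j|=1$ for $j\geq2$. Then there is a test set of size at most $r-1$.
\end{description}
\end{lemma}

\begin{proof}
Choose $\beta_j\in O_j$ and put $\beta=\beta_1$. Choose $n_j\in N$ with $\beta_j^{n_j}=\beta$ and $n_1=1$, and put $\alpha_j=\alpha^{n_j}$. The elements $n_j$ are short. The arcs $(\alpha_j,\beta)$ represent the $N$-orbits on arcs. Hence the $\alpha_j$ represent the $N_\beta$-orbits on $\Gamma(\beta)$, and $|\alpha_j^{N_\beta}|=|O_j|$.

$(a)$ Let $U=\langle A,n_2,\ldots,n_r\rangle$. Since $U_{\alpha\beta_j}$ and $U_{\alpha_j\beta}$ are conjugate,
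\[
|\alpha_j^{U_\beta}|=\frac{|U_\beta|}{|U_\alpha|}\,|\beta_j^{U_\alpha}|=\frac{|U_\beta|}{|U_\alpha|}\,|O_j|\qquad\textrm{for every }j.
\]
The ratio $|U_\beta|/|U_\alpha|$ is therefore at most $1$, and it is an integer as the $|O_j|$ have no common factor. So it equals $1$. Thus $\Gamma(\alpha)\subseteq\beta^U$ and $\Gamma(\beta)\subseteq\alpha^U$, and Lemma~\ref{lem:test}~$(a)$ applies with $Y=\{\alpha,\beta\}$.

$(b)$ Let $U=\langle n_2,\ldots,n_r\rangle$ and $H=NQ$, and let $E$ be the pointwise stabiliser in $H$ of $\alpha^U\cup\beta^U$. As $C_Q(U)\leq E$, it suffices to show that $E=1$.

The normaliser $W$ of $E$ in $H$ contains $U$. The group $H_\alpha=N_\alpha Q$ induces a group of order $2$ on $\Gamma(\alpha)$, so it is a $2$-group by Lemma~\ref{lem:prime}. Since $E\leq H_{\alpha\beta}<H_\alpha$, we obtain $E<W_\alpha$. For $j\geq2$ we have $H_\alpha=H_{\beta_j}$, whence $W_\alpha=W_{\beta_j}$ and $W_\alpha^{n_j}=W_\beta$. In particular $|W_\alpha|=|W_\beta|$.

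If $W_\alpha$ fixed $\beta$, then $W_\alpha=W_\beta$ would be normalised by $U$ and so would lie in $E$, a contradiction. Hence $|W_\alpha:W_{\alpha\beta}|=|W_\beta:W_{\alpha\beta}|=2$. It follows that $\Gamma(\alpha)\subseteq\beta^W$ and $\Gamma(\beta)\subseteq\alpha^W$, so $V\Gamma=\alpha^W\cup\beta^W$. As $E$ is normal in $W$ and fixes $\alpha$ and $\beta$, we get $E=1$.
\end{proof}

\begin{proposition}\label{prop:dminus2}
If $t=1$, then there is a test set of size at most $d-2$.
\end{proposition}

\begin{proof}
If $\Gamma$ has valency at most $2$, then $Q=1$. So we may assume that $\Gamma$ has valency exactly $d\geq3$. If $\sigma=0$, then $N_\alpha=1$ by Lemma~\ref{lem:prime}, and $Q=1$ by Lemmas~\ref{lem:pair}~$(b)$ and~\ref{lem:test}~$(c)$. If $\sigma\geq2$, use Lemma~\ref{lem:pair}~$(b)$.

Suppose that $\sigma=1$. Then exactly one local orbit is non-trivial, and its length is $2$ or $3$. For length $2$, use Lemma~\ref{lem:two}~$(b)$ with $r=d-1$. For length $3$ and $d\geq4$, use Lemma~\ref{lem:two}~$(a)$ with $r=d-2$ and $e=1$.

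In the remaining case $\Gamma$ is cubic and $N$ is arc-transitive. By Tutte's theorem~\cite{Tutte}, an arc-transitive group of automorphisms of a connected cubic graph is regular on $k$-arcs for some $k\geq1$. We apply this to $NQ$. Take distinct $\beta,\gamma\in\Gamma(\alpha)$ and $n\in N$ with $(\gamma,\alpha)^n=(\alpha,\beta)$. Then $C_Q(n)$ fixes the $k$-arc $(\alpha,\alpha^n,\ldots,\alpha^{n^k})$, so $\{n\}$ is a test set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
For each $y\in B\setminus X$ choose an element of $N$ mapping a vertex of $X$ to $y$. This gives a test set of size at most $td-2(t-1)$. Both inequalities now follow from~\eqref{eq:GQ}, Lemma~\ref{lem:test}~$(c)$ and Proposition~\ref{prop:dminus2}. Sharpness is shown in Example~\ref{ex:qp}.
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

We keep Notation~\ref{not:1}. A normal subgroup $K$ of $N$ is \emph{$1$-closed} if it is the kernel of the action of $N$ on the $K$-orbits. An intersection of $1$-closed normal subgroups is $1$-closed.

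Let $K\trianglelefteq N$ and let $O\subseteq\Gamma(x)$ be a local orbit. The orbits of $K_x$ on $O$ have a common length, which we denote by $k_O(K)$. If $K\leq L\trianglelefteq N$, then $k_O(K)$ divides $k_O(L)$. Define
\[
\eta(K)=\sum_O\Omega(k_O(K)),
\]
where $\Omega(k)$ counts the prime factors of $k$ with multiplicity. We have $\Omega(k)\leq\lfloor k/2\rfloor$, with equality only for $k\leq4$. In particular $\eta(N)\leq\sigma$.

\begin{lemma}\label{lem:chain}
Let $K\leq L$ be normal subgroups of $N$, with $K$ $1$-closed. If a prime $p$ divides $|L_\alpha:K_\alpha|$, then $k_O(L)/k_O(K)\geq p$ for some local orbit $O$. In particular, $K_\alpha<L_\alpha$ implies $\eta(K)<\eta(L)$.
\end{lemma}

\begin{proof}
The group $L/K$ acts faithfully on the connected graph $\Gamma_K$, and the stabiliser of $v^K$ is $L_vK/K\cong L_v/K_v$. By Lemma~\ref{lem:prime}, there is a vertex $x$, which we may take in $X$, such that $L_x$ has an orbit of length at least $p$ on the neighbours of $x^K$. Each such neighbour is $y^K$ for some $y\in\Gamma(x)$, and is fixed by $K_xL_{xy}$. So its $L_x$-orbit has length at most $|L_x:K_xL_{xy}|=k_O(L)/k_O(K)$, where $O=y^{N_x}$.
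\end{proof}

\begin{notation}\label{not:2}
Assume that all vertex-stabilisers in $N$ have the same order. Let $\mathcal M$ be a $Q$-invariant family of $1$-closed normal subgroups of $N$, with trivial intersection, such that $|N_\alpha:M_\alpha|\leq g$ for all $M\in\mathcal M$.

Given $M_1,\ldots,M_k\in\mathcal M$, put $L_0=N$ and $L_j=M_1\cap\cdots\cap M_j$. The sequence is \emph{irredundant} if $(L_0)_\alpha>\cdots>(L_k)_\alpha$, and it is \emph{complete} if in addition $(L_k)_\alpha=1$. Every irredundant sequence extends to a complete one. Let $s$ be the least length of a complete sequence.
\end{notation}

If $N$ is a minimal normal subgroup with proper projections, then these assumptions hold for $\mathcal M=\{\ker\pi_i\}_i$ and the number $g$ of Definition~\ref{def:g}. Indeed, $\ker\pi_i$ is a maximal normal subgroup of $N$ which is not transitive on $\alpha^N$, so it is $1$-closed.

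\begin{proposition}\label{prop:general}
Assume Notation~\ref{not:2}. Every irredundant sequence has length at most $\eta(N)$. Moreover $s\leq\eta(N)\leq\sigma$, $|N_\alpha|\leq g^s$ and
\[
|Q|\leq g^{s(t(d-1)+1-\sigma)}\leq g^{\lfloor(t(d-1)+1)^2/4\rfloor}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chain}, the numbers $\eta(L_j)$ strictly decrease along an irredundant sequence. A complete sequence of length $s$ embeds $N_\alpha$ in a product of $s$ groups of order at most $g$. Now apply Lemmas~\ref{lem:pair}~$(b)$ and~\ref{lem:test}~$(c)$.
\end{proof}

The next lemma will control the failure of $Q$ to normalise the groups $M_\alpha$.

\begin{lemma}\label{lem:conj}
Suppose that $t=1$, that $N_\alpha$ and $Q$ are $2$-groups, and that every local orbit has length at most $2^c$. Let $K$ be a $1$-closed normal subgroup of $N$ such that $Q$ does not normalise $K_\alpha$. Then there is $h\in Q$ with $K_\alpha^h\neq K_\alpha$ and
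\[
|Q:N_Q(K_\alpha)\cap N_Q(K_\alpha^h)|\leq|N_\alpha:K_\alpha K_\alpha^h|^c.
\]
\end{lemma}

\begin{proof}
For $A\leq Q$, put $P(A)=\prod_{a\in A}K_\alpha^a$. This is an $A$-invariant normal subgroup of $N_\alpha$.

\smallskip
\noindent\textsc{Claim. }If $P(A)\neq K_\alpha$, then there is $A'\leq A$ with $|A:A'|\leq2^c$ and $P(A')<P(A)$.

\noindent For a vertex $v$, put $P_v=\prod_{a\in A}(K^a)_v$. Then $P_\alpha=P(A)$, and $P_v^n=P_{v^n}$ for $n\in N$. Suppose that $P_\alpha K=P_wK$ for all $w\in\Gamma(\alpha)$. By transitivity and connectivity, $P_vK$ is then independent of $v$. So $P_\alpha$ fixes every $K$-orbit and lies in $K$, contrary to $P_\alpha\neq K_\alpha$. Hence for some $w\in\Gamma(\alpha)$ the conjugate subgroups $P_\alpha K$ and $P_wK$ differ, and so $P_\alpha\not\leq P_wK$.

The group $D=\prod_{a\in A}(K^a)_{\alpha w}$ lies in $P_\alpha\cap P_w$, and it is $A$-invariant because $A$ fixes $\alpha$ and $w$. As $DK_\alpha\leq P_wK$, we have $DK_\alpha<P_\alpha$. Therefore $\Phi(P_\alpha)DK_\alpha<P_\alpha$, where $\Phi$ denotes the Frattini subgroup. Choose $D^*$ maximal among the $A$-invariant subgroups of $P_\alpha$ that contain $\Phi(P_\alpha)D$ and satisfy $D^*K_\alpha<P_\alpha$.

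Then $V=P_\alpha/D^*$ is an $\mathbb F_2A$-module. The image $V_0$ of $K_\alpha$ is a proper subspace, with $|V_0|\leq|K_\alpha:K_{\alpha w}|\leq2^c$. The $2$-group $A$ fixes a non-zero vector $z$, and the maximality of $D^*$ gives $V=V_0\oplus\langle z\rangle$. Now $A$ permutes the complements of $\langle z\rangle$ in $V$, and there are $|V_0|$ of these. So the stabiliser $A'$ of $V_0$ has index at most $2^c$ in $A$, and $P(A')\leq D^*K_\alpha<P(A)$.~$_\blacksquare$

\smallskip
Iterating the Claim, we obtain $Q=A_0>\cdots>A_k$ with $k\geq1$, $|Q:A_k|\leq2^{ck}$ and $P(A_0)>\cdots>P(A_k)=K_\alpha$. Since $Q$ fixes $\Gamma(\alpha)$ pointwise, $P(Q)$ and $K_\alpha$ have the same orbits on $\Gamma(\alpha)$. As $K_\alpha\neq N_\alpha$, Lemma~\ref{lem:chain} shows that $P(Q)\neq N_\alpha$. Hence $|N_\alpha:P(A_{k-1})|\geq2^k$.

The normaliser $A^*$ of $K_\alpha$ in $A_{k-1}$ contains $A_k$ and is a proper subgroup of the $2$-group $A_{k-1}$. Choose $h\in A_{k-1}\setminus A^*$ normalising $A^*$. Then $K_\alpha^h\neq K_\alpha$, the group $A^*$ normalises both subgroups, and $K_\alpha K_\alpha^h\leq P(A_{k-1})$. So $|Q:A^*|\leq2^{ck}\leq|N_\alpha:K_\alpha K_\alpha^h|^c$.
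\end{proof}

\section{Proof of Theorem~\ref{thm:qp}}\label{sec:qp}

In this section $t=1$. Our bounds increase with $d$, so we may assume that $d$ is the valency of $\Gamma$ (graphs of valency less than $2$ being trivial to deal with). We start with the result that gives the exact exponent.

\begin{theorem}\label{thm:exact}
Assume Notation~\ref{not:2} with $t=1$. Then
\[
|Q|\leq g^{s(d-s-1)}\leq g^{\lfloor(d-1)^2/4\rfloor}.
\]
\end{theorem}

\begin{proof}
Only the first inequality needs proof. Since $|N_\alpha|\leq g^s$, it holds whenever there is a test set of size at most $d-s-1$. By Proposition~\ref{prop:dminus2} and Lemma~\ref{lem:pair}~$(b)$, this is so if $s\leq1$ or $s<\sigma$. We may therefore assume that
\[
s=\eta(N)=\sigma\geq2.
\]
Then all local orbits have length at most $4$. Let $r_k$ be the number of those of length $k$, and let $r=r_1+r_2+r_3+r_4$. We have
\begin{equation}\label{eq:count}
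s=r_2+r_3+2r_4,\qquad d-s=r+r_3+r_4.
\end{equation}

By Proposition~\ref{prop:general} and the minimality of $s$, every complete sequence has length exactly $s$. Hence $\eta(L_j)=s-j$ along every irredundant sequence. So at step $j$ there is exactly one local orbit $O=O(j)$ with $k_O(L_j)\neq k_O(L_{j-1})$, and the ratio of these two numbers is $2$ or $3$.

\smallskip
\noindent\textsc{Case 1: $r_3\geq2$. }Choose two local orbits $O,O'$ of length $3$ such that $\{O,O'\}$ is closed under pairing. A Sylow $3$-subgroup of $N_\alpha$ acts non-trivially on both and is not the union of two proper subgroups. So it contains an element $a$ inducing a $3$-cycle on both. Apply Lemma~\ref{lem:pair}~$(a)$ to the other local orbits, obtaining at most $d-s-4$ elements. Add $a$, an element mapping $\alpha$ into $O$, and one mapping $\alpha$ into $O'$. By Lemma~\ref{lem:test}~$(a)$, the result is a test set of size at most $d-s-1$.

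\smallskip
\noindent\textsc{Case 2: $r_3=1$. }As $3$ divides $|N_\alpha|$, it divides $|N_\alpha:(M_1)_\alpha|$ for some $M_1\in\mathcal M$. Extend $M_1$ to a complete sequence. By Lemma~\ref{lem:chain}, $O(1)$ is the local orbit of length $3$, and $(L_1)_\alpha$ is trivial on it. Choose $a\in N_\alpha$ inducing a $3$-cycle on $O(1)$.

Each local orbit $O$ of even length is $O(j)$ for some least $j\geq2$. The group $(L_j)_\alpha$ has two orbits on $O$, which we call its \emph{halves}, and $(L_{j-1})_\alpha$ interchanges them. Treat these orbits $O$ in order of increasing $j$. At each stage multiply $a$, if necessary, by an element of $(L_{j-1})_\alpha$ so that it interchanges the halves of $O$. This changes neither the action of $a$ on $O(1)$ nor its action on the halves of the orbits treated earlier.

In the end $a$ is transitive on each local orbit of length at most $3$, and has at most two cycles on each of length $4$. Adding one element for each orbit of length $4$, we obtain a subgroup of $N_\alpha$ with at most $1+r_4$ generators that is transitive on every local orbit. Since $s\geq2$, some local orbit has even length. So Lemma~\ref{lem:two}~$(a)$ applies, and gives a test set of size at most $r+r_4=d-s-1$.

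\smallskip
\noindent\textsc{Case 3: $r_3=0$. }All the ratios above equal $2$, so $N_\alpha$ is a $2$-group by Lemma~\ref{lem:chain}. The groups $(NQ)_\alpha$ and $N_\alpha$ induce the same group on $\Gamma(\alpha)$, so $Q$ is a $2$-group by Lemma~\ref{lem:prime}. Put $c=1$ if $r_4=0$ and $c=2$ otherwise, and put
\[
\Delta=g^s/|N_\alpha|,\qquad\Delta_0=\min\{\Delta,g\}\geq1.
\]

\smallskip
\noindent\textsc{Claim 1. }There is a complete sequence $M_1,\ldots,M_s$ such that the group $Q_0=\bigcap_jN_Q((M_j)_\alpha)$ has index at most $\Delta_0^{c(s-1)}$ in $Q$.

\noindent Suppose that $M\in\mathcal M$ and $h\in Q$ satisfy $M_\alpha^h\neq M_\alpha$. Then $M,M^h$ is irredundant, so it extends to a complete sequence of length $s$. Hence
\[
|N_\alpha|\leq g^{s-2}|N_\alpha:M_\alpha\cap M_\alpha^h|=g^{s-2}\frac{|N_\alpha:M_\alpha|^2}{|N_\alpha:M_\alpha M_\alpha^h|}\leq\frac{g^s}{|N_\alpha:M_\alpha M_\alpha^h|}.
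\]
Thus $|N_\alpha:M_\alpha M_\alpha^h|$ is at most $\Delta$. It is also at most $g$, so it is at most $\Delta_0$. By Lemma~\ref{lem:conj}, we get $|Q:N_Q(M_\alpha)|\leq\Delta_0^c$ for every $M\in\mathcal M$.

If $Q$ normalises every $M_\alpha$, any complete sequence will do. Otherwise Lemma~\ref{lem:conj} provides an irredundant pair $M_1=M$, $M_2=M^h$ for which the intersection of the two normalisers has index at most $\Delta_0^c$. Extend this pair by $s-2$ further terms.~$_\blacksquare$

\smallskip
\noindent\textsc{Claim 2. }$|Q_0|\leq|N_\alpha|^{r-1}$.

\noindent Put $K_j=\bigcap_{h\in Q_0}M_j^h$. This is a $1$-closed normal subgroup of $N$, normalised by $Q_0$, with $(K_j)_\alpha=(M_j)_\alpha$. The one-term sequence $M_j$ is irredundant, so $(K_j)_\alpha$ has exactly $r+1$ orbits on $\Gamma(\alpha)$. Therefore $\Gamma_{K_j}$ has valency at most $r+1$.

Apply Proposition~\ref{prop:dminus2} to $\Gamma_{K_j}$, $N/K_j$ and the group induced by $Q_0$. We get a test set of size at most $r-1$. The vertex $\alpha^{K_j}$ and its neighbours are images of vertices of $B$, so this test set lifts to a set $S_j$ of short elements of $N$.

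Let $Q_j$ be the subgroup of $Q_0$ acting trivially on each of $\Gamma_{K_1},\ldots,\Gamma_{K_j}$. Let $J_0=N$ and $J_j=K_1\cap\cdots\cap K_j$, so that $[N,Q_j]\leq J_j$. Take $n\in S_j$. By Lemma~\ref{lem:test}~$(b)$, there is a vertex $\delta$ with $[n,h]\in(J_{j-1})_\delta$ for all $h\in Q_{j-1}$. Hence $nK_j$ has at most $|(J_{j-1})_\delta:(J_j)_\delta|=|(J_{j-1})_\alpha:(J_j)_\alpha|$ conjugates under $Q_{j-1}$. An element of $Q_{j-1}$ centralising all these cosets $nK_j$ lies in $Q_j$, and so
\[
|Q_{j-1}:Q_j|\leq|(J_{j-1})_\alpha:(J_j)_\alpha|^{r-1}.
\]
Finally, $J_s$ is semiregular. So $Q_s$ centralises every short element by Lemma~\ref{lem:test}~$(b)$, and $Q_s=1$. Multiplying over $j$ proves the claim.~$_\blacksquare$

\smallskip
By~\eqref{eq:count} we have $s-r_4\leq r$, whence
\[
c(s-1)\leq(1+r_4)(s-1)\leq r-1+sr_4.
\]
The two claims now give
\[
|Q|\leq\Delta_0^{r-1+sr_4}|N_\alpha|^{r-1}\leq g^{sr_4}(\Delta|N_\alpha|)^{r-1}=g^{s(r-1+r_4)}=g^{s(d-s-1)}.\qedhere
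\]
\end{proof}

For the other alternative we use two known results. Scott's Lemma~\cite[p.~328]{Scott} states that a subdirect subgroup of $T^l$, with $T$ non-abelian simple, is a direct product of full diagonal subgroups of subproducts whose index sets partition $\{1,\ldots,l\}$. We call these diagonal subgroups \emph{strips}, and the index sets their \emph{supports}.

The second is due to Chermak and Delgado~\cite{CD} (see~\cite[Section~1G]{Isaacs}). In a finite group $F$, the maximum of $|H||C_F(H)|$ over all $H\leq F$ is attained at some abelian normal subgroup. In particular $|H||C_F(H)|\leq|F|$ if $F$ is a direct product of non-abelian simple groups.

\begin{lemma}\label{lem:diag}
Let $N$ be a transitive minimal normal subgroup of $G$ without proper projections. Then $|G_\alpha|\leq d!$.
\end{lemma}

\begin{proof}
Here $Q$ is the kernel of $G_\alpha$ on $\Gamma(\alpha)$. If $N$ is abelian, then $N_\alpha=1$ and so $Q=1$. Suppose that $N$ is non-abelian. As $G=NG_\alpha$, the group $G_\alpha$ is transitive on the $T_i$. So $N_\alpha$ is subdirect in $N$, and $G_\alpha$ is transitive on its strips. Thus $N_\alpha\cong T^k$ is a minimal normal subgroup of $G_\alpha$. It is not contained in $Q$, by Lemma~\ref{lem:prime}, and therefore it centralises $Q$.

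Let $O_1,\ldots,O_r$ be the local orbits. Choose $n_j\in N$ with $\beta_j=\alpha^{n_j}\in O_j$. By Lemma~\ref{lem:test}~$(a)$, the set $N_\alpha\cup\{n_1,\ldots,n_r\}$ is a test set, and hence so is $\{n_1,\ldots,n_r\}$. For $h\in Q$, both $h$ and $h^{n_j}$ fix $\alpha$ and $\beta_j$ and centralise $N_{\alpha\beta_j}$. So $[n_j,h]$ lies in the centre $Z_j$ of $N_{\alpha\beta_j}$. It follows that $|Q|\leq\prod_j|Z_j|$. The Chermak--Delgado inequality gives $|Z_j|\leq|N_\alpha:N_{\alpha\beta_j}|=|O_j|$.

Let $W_j$ be the normaliser in $\Sym(O_j)$ of the group induced by $N_\alpha$. We show that $|Z_j|\leq|\Sym(O_j):W_j|$. This is clear if $|O_j|=1$. Otherwise $|O_j|\geq5$. If $W_j$ does not contain $\Alt(O_j)$, its index is at least $|O_j|$. If it does, then $N_\alpha$ induces $\Alt(O_j)$, so $N_{\alpha\beta_j}\cong\Alt(|O_j|-1)\times T^{k-1}$ and $Z_j=1$.

The group $G_\alpha/Q\leq\Sym(\Gamma(\alpha))$ meets $\prod_j\Sym(O_j)$ in a subgroup of $\prod_jW_j$. So its index in $\Sym(\Gamma(\alpha))$ is at least $\prod_j|Z_j|\geq|Q|$, as required.
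\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
Part~$(1)$ is Lemma~\ref{lem:diag}. In~$(2)$, the upper bound follows from~\eqref{eq:GQ} and Theorem~\ref{thm:exact} with $\mathcal M=\{\ker\pi_i\}_i$. The lower bound holds since $\pi_i(N_\alpha)$ is a quotient of $N_\alpha$.
\end{proof}

\section{Proof of Theorem~\ref{thm:biqp}}\label{sec:biqp}

Let $N$ be a minimal normal subgroup of $G$ with two orbits. In Notation~\ref{not:1}, the set $X$ is an edge $\{\alpha,\beta\}$.

\begin{lemma}\label{lem:bidiag}
If $N$ does not have proper projections, then $N\cap Q=1$.
\end{lemma}

\begin{proof}
If $N$ is abelian, then $N_{\alpha\beta}$ fixes both orbits pointwise and so is trivial. Suppose that $N$ is non-abelian. The set $I_v=\{i\mid\pi_i(N_v)=T_i\}$ depends only on the $N$-orbit of $v$. Since $G$ is transitive on the $T_i$, the union $I_\alpha\cup I_\beta$ is $\{1,\ldots,l\}$, and $I_\alpha\cap I_\beta$ is either empty or $\{1,\ldots,l\}$. We fix $i$ and show that $\pi_i(N\cap Q)=1$.

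Suppose first that $I_\alpha\cap I_\beta=\emptyset$, say $i\in I_\alpha$. Then $\ker\pi_i$ is transitive on $\alpha^N$ but not on $\beta^N$. Every vertex of $\beta^N$ has a neighbour in $\alpha^N$, so every orbit of $\ker\pi_i$ in $\beta^N$ meets $\Gamma(\alpha)$. Hence $N\cap Q$ fixes each of these orbits. The simple group $N/\ker\pi_i$ permutes them faithfully, so $\pi_i(N\cap Q)=1$.

Suppose now that every $N_v$ is subdirect, and let $D_v$ be the strip of $N_v$ whose support contains $i$. Assume that $\pi_i(N\cap Q)\neq1$. For $x\in X$, the kernel of $N_x$ on $\Gamma(x)$ is a product of strips and contains $N\cap Q$, so it contains $D_x$. Conjugating by $N$, we get $D_v\leq N_w$ whenever $v$ and $w$ are adjacent.

An element of $N_w$ with non-trivial $i$th entry is non-trivial throughout the support of $D_w$. So the support of $D_v$ contains that of $D_w$. By symmetry the supports are equal, and hence $D_v=D_w$. By connectivity $D_\alpha$ fixes every vertex, a contradiction.
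\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biqp}]
If $N$ does not have proper projections, then Lemma~\ref{lem:bidiag} shows that its vertex-stabilisers have order at most $d!(d-1)!$. Theorem~\ref{thm:normal} with $t=2$ gives~$(1)$. Otherwise~$(2)$ follows from~\eqref{eq:GQ} and Proposition~\ref{prop:general}, since $\lfloor(2d-1)^2/4\rfloor=d(d-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Here $t\in\{1,2\}$. If $N_\alpha=1$, then $Q=1$. Otherwise, by Lemma~\ref{lem:prime} and local quasiprimitivity, $N_x$ is transitive on $\Gamma(x)$ for every vertex $x$. Hence $\eta(N)\leq t\log_2d$, and $|N_\alpha|\leq g^{t\log_2d}$ by Proposition~\ref{prop:general}.

It is known that a transitive group of degree at most $d$ has a transitive subgroup with at most $\log_2d$ generators (cf.~\cite{NV}); here is the argument. Let $U$ be an intransitive subgroup. The proportions of elements stabilising the various $U$-orbits add up to at most $1$, and the identity stabilises them all. So some element stabilises none of them, and adjoining it to $U$ at least halves the number of orbits.

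Take such generators in $N_x$ for each $x\in X$. If $t=1$, add an element of $N$ mapping $\alpha$ to a neighbour. By Lemma~\ref{lem:test}~$(a)$ this is a test set, of size at most $2\log_2d$. Thus $|Q|\leq g^{2t(\log_2d)^2}$.
\end{proof}

\section{Examples}\label{sec:examples}

Examples~\ref{ex:qp} and~\ref{ex:biqp} prove Theorem~\ref{thm:sharp}. Graphs of bounded valency with symmetric groups of automorphisms and unbounded vertex-stabilisers were found by Conder and Walker~\cite{CW}. Our first example is a variant of the later construction of Poto\v cnik, Spiga and Verret~\cite{PoSV}, and serves as a building block.

\begin{example}\label{ex:base}
Let $k\geq4$ be even and let $T=\Alt(\mathbb Z_{2k+1})$. For $i\in\mathbb Z_{2k+1}$, let $a_i$ be the transposition $(i,i+k)$. The transpositions $a_1,\ldots,a_k$ are disjoint. Put
\[
R=T\cap\langle a_1,\ldots,a_k\rangle,\qquad R_0=T\cap\langle a_1,\ldots,a_{k-1}\rangle.
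\]
Then $R$ is elementary abelian of order $g=2^{k-1}$, and $|R:R_0|=2$.

The involutions $b:x\mapsto-1-x$ and $c:x\mapsto-x$ lie in $T\setminus R$, and $a_i^b=a_{k-i}$, $a_i^c=a_{k+1-i}$. So $b$ normalises $R_0$ and $c$ normalises $R$. The group $\langle R,b,c\rangle$ contains $a_1a_2$ and $bc:x\mapsto x+1$. Hence it contains every $a_ia_{i+1}$, and so every $a_ia_j$. As the $a_i$ generate the symmetric group, $T=\langle R,b,c\rangle$.
\end{example}

\begin{example}\label{ex:qp}
Let $d\geq3$, $1\leq s\leq d/2$ and $r=d-s$, so that $r\geq\max\{2,s\}$. We construct a quasiprimitive pair in $\mathcal A(d)$ with $|N_\alpha|=g^s$ and $|G_\alpha|\geq g^{s(d-s-1)}$.

If $s=1$, let $\rho=1$ and $1'=2$. If $s\geq2$, let $\rho=(1,\ldots,s)(s+1,\ldots,r)$ and $i'=i\rho$ for $i\leq s$. For $1\leq i\leq s$, let $I_i$ be the set of pairs $(i,f)$, where $f:\{1,\ldots,r\}\to T$ satisfies
\[
f(i)=b,\qquad f(i')=c,\qquad f(j)\in R\quad\textrm{for }j\neq i,i'.
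\]
Let $I=I_1\cup\cdots\cup I_s$, and let $N=T^I$ be the group of functions $I\to T$. Let $P\cong R^s$ consist of the functions with values in $R$ that are constant on each $I_i$. For $1\leq j\leq r$, define $\tau_j\in N$ by $\tau_j(i,f)=f(j)$.

Each $\tau_j$ is an involution outside $P$. If $j>s$, then $\tau_j$ normalises $P$. If $j\leq s$, it normalises the subgroup of index $2$ in $P$ whose members have value in $R_0$ on $I_j$. So $\Sigma=\bigcup_jP\tau_jP$ is inverse-closed and is a union of at most $r+s=d$ right cosets of $P$. Let $\Gamma$ be the graph on the right cosets of $P$ in $N$, with $Pn$ adjacent to $Pn'$ when $n'n^{-1}\in\Sigma$.

To see that $\Gamma$ is connected, note that $\langle P,\tau_1,\ldots,\tau_r\rangle$ is subdirect in $N$ by Example~\ref{ex:base}. If it were proper, then by Scott's Lemma its projections to two distinct coordinates $(i_1,f_1)$ and $(i_2,f_2)$ would differ by an automorphism $\varphi$ of $T$. Comparing kernels on $P$ gives $i_1=i_2$. Then $\varphi$ fixes $b$, $c$ and every element of $R$. So $\varphi=1$ and $f_1=f_2$, a contradiction.

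Let $Z$ be the group of all permutations $(i,f)\mapsto(i,fz_i)$ of $I$, where each $z_i$ is a function $\{1,\ldots,r\}\to R$ with $z_i(i)=z_i(i')=1$. Then $|Z|=g^{s(r-2)}$ and $Z$ is transitive on each $I_i$. Let $\rho$ act on $I$ by $(i,f)\mapsto(i\rho,f\circ\rho^{-1})$. The group $A=\langle Z,\rho\rangle\leq\Sym(I)$ is transitive, so $N$ is the unique minimal normal subgroup of $G=T\wr A=N\rtimes A$.

The group $Z$ centralises $P$ and fixes each coset $\tau_jP$, while $\rho$ normalises $P$ and conjugates $\tau_j$ to $\tau_{j\rho}$. Hence $G$ acts on $\Gamma$, with $N$ acting by right multiplication and $A$ by conjugation. As $N$ is transitive, the action is faithful and quasiprimitive. For the vertex $\alpha=P$, every projection of $N_\alpha=P$ is $R$, and
\[
|G_\alpha|=|P||A|\geq g^{s}g^{s(r-2)}=g^{s(d-s-1)}.
\]

Taking $s=\lfloor(d-1)/2\rfloor$ and letting $k$ grow proves the first part of Theorem~\ref{thm:sharp}. Taking $s=1$ gives $|G_\alpha|=|N_\alpha|^{d-2}$, which shows that the exponent $d-2$ in Theorem~\ref{thm:normal} is best possible.
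\end{example}

\begin{example}\label{ex:biqp}
Let $d\geq3$, and let $s$ be the even member of $\{d-2,d-1\}$. Carry out Example~\ref{ex:qp} with $2d-2$ in place of $d$. Both $s$ and $r=2d-2-s$ are even, so $\rho$ reverses the parity of every index. For $\epsilon\in\mathbb Z_2$, let $\Sigma_\epsilon$ be the union of the $P\tau_jP$ with $j\equiv\epsilon\pmod2$.

Define a graph $\Gamma^*$ on $V\Gamma\times\mathbb Z_2$ as follows. Join $(Pn,0)$ to $(Pn,1)$, and join $(Pn,\epsilon)$ to $(Pn',\epsilon)$ when $n'n^{-1}\in\Sigma_\epsilon$. This graph is connected, of valency at most $1+(r+s)/2=d$.

The action of $G$ on the parities of the blocks $I_i$ gives an action on $\mathbb Z_2$ in which $NZ$ is trivial and $\rho$ is not. With this action on the second coordinate, $G$ is a vertex-transitive group of automorphisms of $\Gamma^*$. Its unique minimal normal subgroup $N$ has two orbits, so $G$ is biquasiprimitive. The stabiliser of $(P,0)$ contains $PZ$, which has order $g^{s(2d-3-s)}=g^{(d-1)(d-2)}$. This proves the second part of Theorem~\ref{thm:sharp}.
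\end{example}

\begin{remark}\label{rm:distance}
The proof of~\cite[Theorem~5]{PSV} uses the graph on $\alpha^N$ in which vertices at distance at most $2$ in $\Gamma$ are joined, and takes this graph to be connected~\cite[Notation~27]{PSV}. It is connected when the two $N$-orbits form a bipartition of $\Gamma$, but not in general. In Example~\ref{ex:biqp} it is disconnected, because $\langle P,\Sigma_0\rangle$ projects into $\langle R,c\rangle\neq T$ on the coordinates in $I_1$. Our proof of Theorem~\ref{thm:biqp} does not use this graph, and covers the non-bipartite case as well.
\end{remark}

\end{document}
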